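\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dashind}{\operatorname{\!-Ind}}
\newcommand{\rt}{\textnormal{rt}}
\newcommand{\lt}{\textnormal{lt}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title[Regularity via the dual bimodule]{Regularity of induced representations\\ via the dual bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Raeburn's symmetric imprimitivity theorem \cite{rae} attaches to two commuting free and proper actions on a space $P$ an imprimitivity bimodule $X$ between two full crossed products of induced $C^*$-algebras. Quigg and Spielberg \cite{qs} showed that this equivalence descends to the reduced crossed products, and there are now also proofs based on Fell bundles \cite{sw} and on weakly proper actions \cite{be}. A sharper result, about representations rather than their kernels, is due to an Huef and Raeburn \cite[Theorem~1]{hr}: if a covariant representation of the induced algebra comes by restriction from the $C_0$-functions on $P$, then $X$ carries it to an explicit regular representation. They construct an isometry into the space of that regular representation, and the longest part of their proof shows that it is onto. This takes an auxiliary Hilbert module, a norm estimate, the continuity of a translation function, and an extension and approximation argument on a fibre product.

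Here we give a short proof of their theorem in its full generality (Theorem~\ref{main}). We start from the regular representation, induce it back through the dual bimodule, and show that we recover the given representation. In this direction the natural isometry takes values in the original Hilbert space, and surjectivity is almost immediate. That it is an isometry follows from one change of variable, with no cut-off functions. The proof uses no result of \cite{hr}. Freeness and properness enter only through the set-up of the theorem, in which the two bimodules involved are imprimitivity bimodules. The same argument establishes a bimodule isomorphism which was suggested, but not proved, in \cite{hr} (Corollary~\ref{bimod}).

Both ingredients have precedents. Moving an imprimitivity bimodule to the other side of a desired isomorphism is a standard device in the duality of induction and restriction. It is used by an Huef, Kaliszewski, Raeburn and Williams in \cite[\S3]{ext} and in \cite[Theorem~3.1]{fix}, which is a relative of Theorem~\ref{main} for reduced crossed products by a single proper action. Our isometry is a Hilbert-space version of the averaging map with which Meyer \cite[Theorem~5.3]{meyer}, building on Rieffel \cite{rie}, and Buss and Echterhoff \cite[Proposition~3.32]{be} recover an equivariant Hilbert module from a module over the crossed product. Our contribution is to notice that the first device turns the theorem of an Huef and Raeburn into a statement of the second kind, which can be checked directly in a few lines.

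\subsection*{Notation}
Haar measures are left invariant, representations are nondegenerate, and $\bar\mu$ is the extension of a representation $\mu$ to multipliers. If $\alpha$ is an action of $H$ on $A$ and $\pi$ represents $A$ on $\HH_\pi$, the right-regular representation $\widetilde\pi\times\rho$ of $A\times_\alpha H$ on $L^2(H,\HH_\pi)$ is given, for $a\in C_c(H,A)$ and $\xi\in C_c(H,\HH_\pi)$, by
\begin{equation}\label{reg}
\big((\widetilde\pi\times\rho)(a)\xi\big)(s)=\int_H\pi\big(\alpha_s(a(r))\big)\xi(sr)\,\Delta_H(r)^{1/2}\,dr.
\end{equation}

Let $X$ be an $E$--$D$ imprimitivity bimodule and $\nu$ a representation of $D$ on $\HH$. Then $X\dashind\nu$ is the left action of $E$ on $X\otimes_D\HH$, where $(x\otimes h\mid y\otimes k)=(\nu(\langle y,x\rangle_D)h\mid k)$. The dual $\widetilde X=\{\flat(x):x\in X\}$ is the conjugate vector space, which is a $D$--$E$ imprimitivity bimodule with
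\[
d\cdot\flat(x)=\flat(x\cdot d^*)\quad\text{and}\quad\langle\flat(x),\flat(y)\rangle_E={}_E\langle x,y\rangle.
\]
We need one fact from the general theory \cite[Theorem~3.29]{tfb}: for every representation $R$ of $E$, the map
\begin{equation}\label{cancel}
x\otimes\flat(y)\otimes\xi\mapsto R({}_E\langle x,y\rangle)\xi
\end{equation}
is a unitary equivalence of $X\dashind(\widetilde X\dashind R)$ with $R$.

\section{The Main Theorem}

Let $H$ and $K$ be locally compact groups acting freely and properly on the left and right of a locally compact space $P$, and suppose that the actions commute. Let $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ be commuting actions on a $C^*$-algebra. We write $\alpha=\lt\otimes\tau$ and $\beta=\rt\otimes\sigma$ for the commuting diagonal actions on $C_b(P,C)\subset M(C_0(P,C))$:
\[
\alpha_s(f)(p)=\tau_s(f(s^{-1}p)),\qquad\beta_t(f)(p)=\sigma_t(f(pt)).
\]
The algebra $\Ind(C,\sigma)$ consists of the $\beta$-invariant functions whose pointwise norm vanishes at infinity on $P/K$, and $\Ind(C,\tau)$ of the $\alpha$-invariant functions whose pointwise norm vanishes at infinity on $H\backslash P$. The action $\alpha$ is strongly continuous on the first, and $\beta$ on the second. Put
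\begin{align*}
A&:=\Ind(C,\sigma),&E&:=A\times_\alpha H,\\
B&:=C_0(P,C)\times_\beta K,&D&:=\Ind(C,\tau)\times_\beta K.
\end{align*}

The theorem concerns two completions of $X_0:=C_c(P,C)$. The first is the $E$--$D$ imprimitivity bimodule $X$ of \cite[Theorem~1.1]{rae}. For $x,y\in X_0$, $a\in C_c(H,A)$ and $d\in C_c(K,\Ind(C,\tau))$, its operations are
\begin{align*}
a\cdot x&=\int_H a(s)\alpha_s(x)\,\Delta_H(s)^{1/2}\,ds,\\
x\cdot d&=\int_K\beta_t\big(x\,d(t^{-1})\big)\,\Delta_K(t)^{-1/2}\,dt,\\
{}_E\langle x,y\rangle(s)&=\Delta_H(s)^{-1/2}\int_K\beta_t\big(x\,\alpha_s(y^*)\big)\,dt,\\
\langle x,y\rangle_D(t)&=\Delta_K(t)^{-1/2}\int_H\alpha_s\big(x^*\beta_t(y)\big)\,ds.
\end{align*}
The integrals are taken pointwise on $P$; the first two lie in $X_0$, and the inner products lie in $C_c(H,A)$ and $C_c(K,\Ind(C,\tau))$. The second completion is the $A$--$B$ imprimitivity bimodule $Z$ obtained by replacing $H$ with the trivial group. Its inner products are
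\[
{}_A\langle x,y\rangle=\int_K\beta_t(xy^*)\,dt,\qquad
\langle x,y\rangle_B(t)=\Delta_K(t)^{-1/2}\,x^*\beta_t(y).
\]

Three identities link the two structures:
\begin{align}
{}_A\langle\alpha_s(x),\alpha_{sr}(y)\rangle&=\alpha_s\big({}_E\langle x,y\rangle(r)\big)\Delta_H(r)^{1/2},\label{left}\\
\alpha_s(x\cdot d)&=\alpha_s(x)\cdot d,\label{inv}\\
\langle y,x\cdot d\rangle_B&=\langle y,x\rangle_B*d.\label{right}
\end{align}
The first two hold because $\alpha$ commutes with $\beta$ and fixes the values of $d$. In the third, $*$ is the usual $\beta$-twisted convolution, and the substitution $r\mapsto t^{-1}r$ gives
\begin{align*}
\langle y,x\cdot d\rangle_B(t)&=\int_K y^*\beta_{tr}\big(x\,d(r^{-1})\big)\Delta_K(tr)^{-1/2}\,dr\\
&=\int_K\langle y,x\rangle_B(r)\,\beta_r\big(d(r^{-1}t)\big)\,dr.
\end{align*}

\begin{thm}[an Huef--Raeburn]\label{main}
Let $(\mu,U)$ be a covariant representation of $(C_0(P,C),K,\beta)$ on $\HH$. Let $\nu:=\bar\mu|_{\Ind(C,\tau)}\times U$ be the resulting representation of $D$, and let $\pi:=Z\dashind(\mu\times U)$ be the induced representation of $A$ on $\HH_\pi:=Z\otimes_B\HH$. Then the representation $X\dashind\nu$ of $E$ on $X\otimes_D\HH$ is unitarily equivalent to the right-regular representation $\widetilde\pi\times\rho$ on $L^2(H,\HH_\pi)$.
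\end{thm}

\begin{proof}
Write $R:=\widetilde\pi\times\rho$. By \eqref{cancel}, it is enough to show that $\widetilde X\dashind R$ is equivalent to $\nu$.

For $x\in X_0$, let $T_x:\HH\to\HH_\pi$ be the bounded operator $h\mapsto x\otimes h$. Its adjoint is given by $T_x^*(z\otimes h)=(\mu\times U)(\langle x,z\rangle_B)h$, and we have
\begin{equation}\label{T}
T_xT_y^*=\pi({}_A\langle x,y\rangle)\quad\text{and}\quad T_{x\cdot d}=T_x\,\nu(d)
\end{equation}
for $d\in C_c(K,\Ind(C,\tau))$. The first formula is the axiom $x\cdot\langle y,z\rangle_B={}_A\langle x,y\rangle\cdot z$. For the second, \eqref{right} and the covariance of $(\bar\mu,U)$ give
\[
T_y^*T_{x\cdot d}=(\mu\times U)(\langle y,x\rangle_B*d)=T_y^*T_x\,\nu(d),
\]
and the ranges of the $T_y$ span a dense subspace of $\HH_\pi$. By \eqref{left} and \eqref{T}, the product $T_{\alpha_s(x)}T_{\alpha_r(x)}^*$ is jointly norm continuous in $(s,r)$, so the $C^*$-identity shows that $s\mapsto T_{\alpha_s(x)}$ is norm continuous. We can therefore define
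\[
V(\flat(x)\otimes\xi):=\int_H T_{\alpha_s(x)}^*\,\xi(s)\,ds\in\HH
\qquad\text{for $x\in X_0$, $\xi\in C_c(H,\HH_\pi)$.}
\]

To see that $V$ is isometric, we use \eqref{T}, the substitution $r\mapsto sr$, and then \eqref{left} and \eqref{reg}:
\begin{equation}\label{key}
\begin{aligned}
T_{\alpha_s(x)}V(\flat(y)\otimes\xi)
&=\int_H\pi\big({}_A\langle\alpha_s(x),\alpha_{sr}(y)\rangle\big)\xi(sr)\,dr\\
&=\big(R({}_E\langle x,y\rangle)\xi\big)(s).
\end{aligned}
\end{equation}
Pairing with $\eta(s)$, where $\eta\in C_c(H,\HH_\pi)$, and integrating over $s$ gives
\[
\big(V(\flat(y)\otimes\xi)\bigm|V(\flat(x)\otimes\eta)\big)
=\big(R({}_E\langle x,y\rangle)\xi\bigm|\eta\big)
=\big(\flat(y)\otimes\xi\bigm|\flat(x)\otimes\eta\big).
\]
Thus $V$ is well defined and extends to an isometry of $\widetilde X\otimes_E L^2(H,\HH_\pi)$ into $\HH$.

To see that $V$ is onto, take $\xi(s)=\varphi(s)\,z\otimes h$, where $\varphi\in C_c(H)$ is nonnegative with integral $1$, and let the support of $\varphi$ shrink to the identity. Then
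\[
V(\flat(x)\otimes\xi)\longrightarrow T_x^*(z\otimes h)=(\mu\times U)(\langle x,z\rangle_B)h.
\]
These limits span a dense subspace of $\HH$, because $Z$ is full and $\mu\times U$ is nondegenerate.

Finally, \eqref{inv} and \eqref{T} give $T_{\alpha_s(x\cdot d^*)}^*=\nu(d)T_{\alpha_s(x)}^*$, and hence
\[
V\big((d\cdot\flat(x))\otimes\xi\big)=V\big(\flat(x\cdot d^*)\otimes\xi\big)=\nu(d)V(\flat(x)\otimes\xi).
\]
So $V$ is a unitary intertwining $\widetilde X\dashind R$ and $\nu$.
\end{proof}

\begin{remarks}
(a) The proof gives the same intertwiner as \cite{hr}. Combining $V$ with \eqref{cancel} yields a unitary $W:X\otimes_D\HH\to L^2(H,\HH_\pi)$, and \eqref{key} says that $W(x\otimes h)(s)=\alpha_s(x)\otimes h$ for $h$ in a dense subspace of $\HH$. This is the formula by which $W$ is defined there.

(b) In place of the approximation argument of \cite{hr} we have used the fullness of $\langle\cdot,\cdot\rangle_B$ and, through \eqref{cancel}, of ${}_E\langle\cdot,\cdot\rangle$. Both are part of the standing assertion that $X$ and $Z$ are imprimitivity bimodules. In the construction of these bimodules, fullness comes from the same approximate identities as the positivity of the inner products (see \cite[\S1]{rae} or \cite[Chapter~4]{wil}), and positivity is needed even to state the theorem.
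\end{remarks}

\section{Applications}

The applications in \cite[\S2]{hr} use only the statement of Theorem~\ref{main}, so they carry over unchanged. We recall the first of them, and then give one which uses our proof.

\subsection{Reduced crossed products}
Let $I\subset D$ and $J\subset E$ be the kernels of the maps onto the reduced crossed products. The following deduction is the one in \cite{hr}.

\begin{cor}[Quigg--Spielberg]
The Rieffel correspondence of $X$ takes $I$ to $J$. Hence $D/I$ and $E/J$ are Morita equivalent.
\end{cor}

\begin{proof}
Take for $(\mu,U)$ the regular representation built from a faithful representation $\theta$ of $C_0(P,C)$. Then $\nu$ is the regular representation built from the faithful representation $\bar\theta|_{\Ind(C,\tau)}$, so $\ker\nu=I$. Every regular representation of $E$ vanishes on $J$, so Theorem~\ref{main} gives $X\dashind I\supset J$. The map $\flat(x)\mapsto x^*$ identifies $\widetilde X$ with the bimodule obtained by exchanging the roles of $H$ and $K$, so we also have $\widetilde X\dashind J\supset I$. Applying $X\dashind$ gives $J\supset X\dashind I$. The last assertion follows from \cite[Proposition~3.25]{tfb}.
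\end{proof}

\subsection{An isomorphism of bimodules}
Let $Y$ be the Hilbert $A$-module $L^2(H,A)$, with $E$ acting on the left by formula \eqref{reg} with $\pi$ omitted. This is a copy of Green's bimodule \cite{green} for inducing representations of $A$ to regular representations of $E$. Convolution gives a nondegenerate homomorphism of $D$ into $M(B)$, which makes $B$ a right-Hilbert $D$--$B$ bimodule. The next statement was suggested by the referee of \cite{hr}; see the remark following Theorem~1 there.

\begin{cor}\label{bimod}
The right-Hilbert $E$--$B$ bimodules $X\otimes_D B$ and $Y\otimes_A Z$ are isomorphic.
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{main}, replace $\HH$ by the Hilbert module $B$, and replace $\mu\times U$ and $\nu$ by the left actions of $B$ and $D$ on it. Then $\HH_\pi$ becomes $Z$, and $L^2(H,\HH_\pi)$ becomes $L^2(H,Z)\cong Y\otimes_A Z$. The operator $T_x:b\mapsto x\cdot b$ is adjointable, with $T_x^*z=\langle x,z\rangle_B$. The same calculations now show that
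\[
V:\widetilde X\otimes_E L^2(H,Z)\to B,\qquad
V(\flat(x)\otimes\xi)=\int_H\langle\alpha_s(x),\xi(s)\rangle_B\,ds,
\]
preserves the $B$-valued inner products, has dense range, and commutes with the left actions of $D$. It is therefore an isomorphism of right-Hilbert $D$--$B$ bimodules. Now tensor on the left with $X$ and use $X\otimes_D\widetilde X\cong E$.
\end{proof}

\end{document}
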